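\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dv}{div}


\begin{document}
\title[A short proof of well-posedness for moisture dynamics]{A short proof of global well-posedness for passively transported moisture dynamics with phase changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hittmeir, Klein, Li and Titi proved that a warm cloud model with phase changes, transported by a prescribed velocity, has a unique global bounded strong solution. We give a short, self-contained proof. One scalar maximum principle, obtained without iteration, yields the nonnegativity and boundedness of all four unknowns. One application of Schaefer's fixed point theorem then gives the solution on the whole time interval. No local existence theory, continuation argument or potential temperature is needed. Uniqueness follows from the cancellation found by those authors, used in weak form. The proof requires neither incompressibility nor a no-flux condition, and it covers velocities in $L^r_tL^\sigma_x$ with $2/r+3/\sigma\le1$ and $\sigma>3$.
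\end{abstract}

\maketitle

\section{Introduction}

Water is a small part of the mass of air, but the heat exchanged when it condenses or evaporates is enough to drive deep convection. Bulk models of warm clouds, in the tradition of Kessler \cite{Ke} and of Grabowski and Smolarkiewicz \cite{GS}, describe this by coupling the temperature to the mixing ratios of vapor, cloud water and rain. Klein and Majda \cite{KM} based their multiscale analysis of convection on such a model.

Models with a single moisture variable were analyzed by Coti Zelati et al.\ \cite{CZF,CZH}. For the model of \cite{KM} with a prescribed velocity, global well-posedness is due to Hittmeir, Klein, Li and Titi \cite{HKLT1}. Their proof constructs a local solution by Picard iteration, derives separate lower and upper bounds for each unknown, and continues the solution in time. The bounds use incompressibility, the potential temperature, and $L^m$ estimates with $m\to\infty$. The underlying linear theory is built by reflection, localization and time discretization.

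The same authors later coupled the model to the primitive equations \cite{HKLT2}, with a regularized evaporation term as an intermediate step. In \cite{HKLT3} they treated refined thermodynamics for evaporation linear in the rain water, bounding the temperature directly by an iteration modeled on \cite{CZH}. Both papers keep the scheme of local existence and continuation, and both rely on \cite{HKLT1} for the moisture bounds. Local or small data results for compressible flows are in \cite{DKLT,BHMZ,MZ}.

Here we prove the theorem of \cite{HKLT1} by a shorter route, which differs in four ways.
\begin{enumerate}
\item Every term containing the velocity is treated as a lower order perturbation. The four equations then have the same form, and incompressibility and the potential temperature play no role.
\item All eight pointwise bounds follow from one scalar lemma. Its proof is one energy estimate and a differential inequality in the truncation level.
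\item These bounds go directly into Schaefer's theorem on the whole time interval. Only continuity and a growth bound for the sources are needed there, so the non-Lipschitz evaporation term is no obstacle to existence.
\item $H^2$ regularity on the cylinder follows from an eigenfunction expansion in the vertical variable and the classical estimate on the planar cross-section.
\end{enumerate}

The tools are classical. Truncation at a level goes back to De Giorgi and Stampacchia \cite{St}; for parabolic equations with unbounded lower order coefficients see \cite{AS,LSU}. The differential inequality in the level is a device of Ladyzhenskaya and Ural'tseva \cite[Ch.~II, \S5]{LU}. Quasi-positive and triangular sources are familiar from reaction--diffusion theory \cite{Pi,BFPR}. The Galerkin estimate for time dependent symmetric forms is that of Lions \cite{Li}, and product structure is used for regularity on cylinders in, e.g., \cite{NS}. Two ideas come from \cite{HKLT1} itself: the order in which the upper bounds are derived, and the cancellation of evaporation in the uniqueness proof. No result of that paper is used.

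The rest of this section recalls the model, and section \ref{sec.main} states the theorem. Section \ref{sec.est} contains the a priori estimates, and section \ref{sec.glob} proves uniqueness and existence. Section \ref{sec.lin}, which is independent of sections \ref{sec.est} and \ref{sec.glob}, supplies the linear theory.

\subsection{The model in pressure coordinates}
The coordinates are $(x,y,p)$, with $\nabla_h=(\pa_x,\pa_y)$, $\Delta_h=\pa_x^2+\pa_y^2$ and $\nabla=(\nabla_h,\pa_p)$. Given a velocity $\bv=(\bv_h,\omega)$, the temperature $T$ and the mixing ratios $q_v,q_c,q_r$ of vapor, cloud water and rain solve
\begin{equation}\label{model}
\begin{aligned}
\pa_tT+\bv\cdot\nabla T-\frac{R\omega}{c_pp}T&=\frac L{c_p}(S_{cd}-S_{ev})+\mathcal D^TT,\\
\pa_tq_v+\bv\cdot\nabla q_v&=S_{ev}-S_{cd}+\mathcal D^{q_v}q_v,\\
\pa_tq_c+\bv\cdot\nabla q_c&=S_{cd}-S_{ac}-S_{cr}+\mathcal D^{q_c}q_c,\\
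\pa_tq_r+\bv\cdot\nabla q_r+V\pa_p\Big(\frac p{\bar T}q_r\Big)&=S_{ac}+S_{cr}-S_{ev}+\mathcal D^{q_r}q_r,
\end{aligned}
\end{equation}
where
\[
\mathcal D^*=\mu_*\Delta_h+\nu_*\pa_p\Big(\Big(\frac{gp}{R\bar T}\Big)^2\pa_p\Big).
\]
Here $R,c_p,L,g,\mu_*,\nu_*$ are positive constants and $V$ is the constant fall speed of rain. The background profile $\bar T=\bar T(p)$ is Lipschitz and bounded away from zero. (The Lipschitz property is also used in \cite{HKLT1}, both for the falling rain and in the linear theory.)

\subsection{The source terms}
With $s^+=\max\{s,0\}$, the rates of evaporation, condensation, autoconversion and collection are
\begin{align*}
S_{ev}&=C_{ev}T(q_r^+)^\beta(q_{vs}-q_v)^+,& S_{cd}&=C_{cd}(q_v-q_{vs})q_c+C_{cn}(q_v-q_{vs})^+,\\
S_{ac}&=C_{ac}(q_c-q_{ac}^*)^+,& S_{cr}&=C_{cr}q_cq_r.
\end{align*}
All constants are nonnegative, and $\beta\in(0,1]$. The saturation mixing ratio $q_{vs}(p,T)$ is measurable in $p$ and satisfies
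\begin{equation}\label{qvs}
0\le q_{vs}\le q_{vs}^*,\qquad q_{vs}(p,T)=0\ \text{ for }T\le0,\qquad
|q_{vs}(p,T_1)-q_{vs}(p,T_2)|\le C|T_1-T_2|.
\end{equation}

\section{Formulation of the problem and main result}\label{sec.main}

Let $\M=\M'\times I$, where $\M'\subset\mathbb R^2$ is a smooth bounded domain and $I=(p_1,p_0)$ with $0<p_1<p_0$. Let $\Gamma_0$, $\Gamma_1$, $\Gamma_\ell$ be the faces $p=p_0$, $p=p_1$ and $(x,y)\in\pa\M'$, and let $\bn$ be the outer normal. Fix any $\T\in(0,\infty)$ and put $Q=\M\times(0,\T)$. For $U=(u_1,u_2,u_3,u_4)=(T,q_v,q_c,q_r)$ the boundary conditions are
\begin{equation}\label{bc}
\pa_pu_j=\alpha_{0j}(b_{0j}-u_j)\ \text{ on }\Gamma_0,\qquad
\pa_pu_j=0\ \text{ on }\Gamma_1,\qquad
\pa_{\bn}u_j=\alpha_{\ell j}(b_{\ell j}-u_j)\ \text{ on }\Gamma_\ell.
\end{equation}
The functions $\alpha_{0j},b_{0j},\alpha_{\ell j},b_{\ell j}$ are nonnegative and Lipschitz in position and time on their respective faces. The only assumption on the velocity is
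\begin{equation}\label{vel}
\bv\in L^r(0,\T;L^\sigma(\M))^3,\qquad r\in[2,\infty],\quad\sigma\in(3,\infty],\quad\frac2r+\frac3\sigma\le1.
\end{equation}

\begin{thm}\label{thm}
Assume \eqref{qvs} and \eqref{vel}, and let $U_0\in(H^1(\M)\cap L^\infty(\M))^4$ be nonnegative. Then \eqref{model}, \eqref{bc} has exactly one solution $U=(T,q_v,q_c,q_r)$ with $U(0)=U_0$ and
\[
u_j\in L^\infty(Q)\cap C([0,\T];H^1(\M))\cap L^2(0,\T;H^2(\M)),\qquad\pa_tu_j\in L^2(Q).
\]
This solution is nonnegative.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{HKLT1}. There the boundary data are $C^1$, the inequality $2/r+3/\sigma\le1$ is strict, and $\bv$ is also divergence free, tangent to $\pa\M$, and in $L^\infty(0,\T;L^2)\cap L^2(0,\T;H^1)$. The Lipschitz dependence on the initial data proved there is recovered in Proposition \ref{prop.uni}.
\end{rem}

We write the problem as
\begin{gather}
\pa_tu_j-\dv(A_j\nabla u_j)=B_ju_j+F_j(p,U)\quad\text{in }Q,\label{sys}\\
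A_j\nabla u_j\cdot\bn=\gamma_j(b_j-u_j)\quad\text{on }\pa\M\times(0,\T),\qquad U(0)=U_0.\label{sysbc}
\end{gather}
Here $A_j=\operatorname{diag}(\mu_j,\mu_j,a_j(p))$, with $a_j=\nu_j(gp/R\bar T)^2$ positive and Lipschitz. The pair $(\gamma_j,b_j)$ equals $(a_j(p_0)\alpha_{0j},b_{0j})$ on $\Gamma_0$, $(0,0)$ on $\Gamma_1$, and $(\mu_j\alpha_{\ell j},b_{\ell j})$ on $\Gamma_\ell$. The $F_j$ are the combinations of $S_{ev},S_{cd},S_{ac},S_{cr}$ in \eqref{model}. The linear operators $B_j$ collect the remaining terms, so that
\begin{equation}\label{B}
|B_ju|\le C\Lambda\,(|u|+|\nabla u|),\qquad\Lambda:=1+|\bv|.
\end{equation}

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and norm of $L^2(\M)$, and by $\|\cdot\|_Q$ the norm of $L^2(Q)$. The constants $C,c>0$ and the nonnegative function $h\in L^1(0,\T)$ may change from line to line. Unless stated otherwise, they depend only on $\T$ and the data. Put
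\[
\fa_j(u,\phi)=\int_\M A_j\nabla u\cdot\nabla\phi+\int_{\pa\M}\gamma_ju\phi.
\]
By the trace inequality and $\gamma_j\ge0$, uniformly in $t$,
\begin{equation}\label{form}
|\fa_j(u,\phi)|\le C\|u\|_{H^1}\|\phi\|_{H^1},\qquad\fa_j(u,u)\ge c\|\nabla u\|^2.
\end{equation}
Solutions are sought in the Hilbert space
\[
X=H^1(0,\T;L^2(\M))\cap L^2(0,\T;H^2(\M)).
\]
It embeds continuously in $C([0,\T];H^1(\M))$, by \cite[\S5.9.2]{Ev} after extension from the Lipschitz domain $\M$. Since $X\subset H^1(Q)$, it embeds compactly in $L^2(Q)$ by Rellich's theorem.

\section{A priori estimates}\label{sec.est}

The assumption on the velocity is used only in the following lemma.

\begin{lemma}\label{lem.vel}
For every $\e>0$ there are $h_\e\in L^1(0,\T)$ and $C_\e>0$ such that
\begin{align}
\|\Lambda(t)w\|^2&\le\e\|w\|_{H^1}^2+h_\e(t)\|w\|^2&&\text{for }w\in H^1(\M)\text{ and a.e. }t,\label{key}\\
\|B_ju\|_Q&\le\e\|u\|_X+C_\e\|u\|_Q&&\text{for }u\in X.\label{key2}
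\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality and $H^1\subset L^6$ give
\[
\|\Lambda w\|\le C\|\Lambda\|_{L^\sigma}\|w\|^{1-3/\sigma}\|w\|_{H^1}^{3/\sigma}.
\]
Young's inequality yields \eqref{key} with $h_\e=C_\e\|\Lambda\|_{L^\sigma}^{2/(1-3/\sigma)}$, which is integrable because the exponent is at most $r$. Now apply \eqref{key} to $u$ and $\nabla u$, and split $(0,\T)$ according to the size of $h_\e$. For every $K>0$,
\[
c\|B_ju\|_Q^2\le\e\|u\|_X^2+\sup_t\|u\|_{H^1}^2\int_{\{h_\e>K\}}h_\e\,dt+K\int_0^\T\|u\|_{H^1}^2\,dt.
\]
Choose $K$ so that $\int_{\{h_\e>K\}}h_\e\le\e$, and use $\|u\|_{H^1}^2\le(\e/K)\|u\|_{H^2}^2+C_\e\|u\|^2$ in the last term. This gives \eqref{key2} after renaming $\e$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem.max}
Let $K,k_0\ge0$. Let $u\in X$ satisfy $u(0)\le k_0$, the boundary condition $A_j\nabla u\cdot\bn=\gamma_j(b-u)$ with a bounded function $b\le k_0$, and
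\[
\pa_tu-\dv(A_j\nabla u)\le K\Lambda\,(u+|\nabla u|)\qquad\text{a.e. on }\{u>k_0\}.
\]
Then $u\le Ck_0$ a.e.\ in $Q$, where $C$ depends on $K$ but not on $u$ or $k_0$.
\end{lemma}

\begin{proof}
For $k\ge k_0$ let $w=(u-k)^+$, let $Q_k=\{u>k\}\subset Q$, and let $\chi$ be the indicator function of $Q_k$. Multiply the inequality by $w$ and integrate by parts. The boundary term $\int_{\pa\M}\gamma_j(u-b)w$ is nonnegative, and $u=w+k$ on $Q_k$. Hence
\[
\frac12\frac d{dt}\|w\|^2+c\|\nabla w\|^2\le K\int_\M(w+|\nabla w|+k\chi)\,\Lambda w\le C\big(\|w\|_{H^1}+k\|\chi\|\big)\|\Lambda w\|.
\]
By Young's inequality and \eqref{key},
\[
\frac d{dt}\|w\|^2+c\|w\|_{H^1}^2\le h(t)\|w\|^2+k^2\|\chi\|^2.
\]
Since $w(0)=0$, Gronwall's inequality gives
\[
\sup_t\|w\|^2+\int_0^\T\|w\|_{H^1}^2\,dt\le Ck^2|Q_k|.
\]
As $\int_\M w^{10/3}\le\|w\|^{4/3}\|w\|_{L^6}^2$, it follows that $\|w\|_{L^{10/3}(Q)}\le Ck|Q_k|^{1/2}$. By H\"older's inequality,
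\begin{equation}\label{level}
y(k):=\int_Q(u-k)^+\le\|w\|_{L^{10/3}(Q)}|Q_k|^{7/10}\le Ck\,|Q_k|^{6/5}.
\end{equation}
In particular $y(k_0)\le Ck_0$, which settles the case $k_0=0$.

Let $k_0>0$. The function $y(k)=\int_k^\infty|Q_s|\,ds$ is Lipschitz and nonincreasing, with $y'(k)=-|Q_k|$ a.e. Suppose that $y(k_1)>0$ for some $k_1>k_0$. Then \eqref{level} gives $y'\le-c\,(y/k)^{5/6}$ a.e.\ on $(k_0,k_1)$, so $y^{1/6}+ck^{1/6}$ is nonincreasing on this interval. Thus
\[
ck_1^{1/6}\le y(k_0)^{1/6}+ck_0^{1/6}\le Ck_0^{1/6}.
\]
Therefore $y(k)=0$ for all $k>Ck_0$, which is the claim.
\end{proof}

We apply the lemma to the family of systems
\begin{equation}\label{systau}
\pa_tu_j-\dv(A_j\nabla u_j)=\tau\big(B_ju_j+F_j(p,U^+)\big),\qquad\tau\in[0,1],
\end{equation}
where $U^+=(u_1^+,\dots,u_4^+)$.

\begin{prop}\label{prop.bound}
There is a constant $C$, independent of $\tau$, such that every solution $U\in X^4$ of \eqref{systau}, \eqref{sysbc} satisfies $0\le u_j\le C$ in $Q$ for $j=1,\dots,4$.
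\end{prop}

\begin{proof}
(i) \emph{Nonnegativity.} For nonnegative arguments, \eqref{qvs} and the formulas for the sources give
\begin{align*}
T=0&\ \Rightarrow\ S_{ev}=0\le S_{cd},& q_v=0&\ \Rightarrow\ S_{cd}\le0\le S_{ev},\\
q_c=0&\ \Rightarrow\ S_{ac}=S_{cr}=0\le S_{cd},& q_r=0&\ \Rightarrow\ S_{ev}=S_{cr}=0\le S_{ac}.
\end{align*}
Hence $F_j(p,U^+)\ge0$ on $\{u_j<0\}$. By \eqref{B}, Lemma \ref{lem.max} applies to $-u_j$ with $b=-b_j$ and $k_0=0$. So $U=U^+$.

(ii) \emph{Upper bounds.} Let $k_0\ge\max\{1,q_{vs}^*\}$ bound all components of $U_0$ and all the $b_j$. By \eqref{B} and Lemma \ref{lem.max}, $u_j\le C$ as soon as $F_j\le C(1+u_j)$ on $\{u_j>k_0\}$. We check this for the four unknowns in turn.
\begin{itemize}
\item On $\{q_v>k_0\}$ we have $S_{ev}=0\le S_{cd}$, so $F_2\le0$. Thus $q_v\le C$.
\item It follows that $F_3\le S_{cd}\le C(1+q_c)$. Thus $q_c\le C$.
\item Then $F_4\le S_{ac}+S_{cr}\le C(1+q_r)$. Thus $q_r\le C$.
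\item Finally $F_1\le(L/c_p)S_{cd}\le C$. Thus $T\le C$.\qedhere
\end{itemize}
\end{proof}

\section{Global existence and well-posedness}\label{sec.glob}

We begin with uniqueness. As observed in \cite{HKLT1}, the non-Lipschitz factor $(q_r^+)^\beta$ is monotone in the rain equation, and it can be removed from the other equations by adding multiples of that one. We do this in the weak formulation, so that \eqref{form} controls all cross-diffusion and boundary terms at once.

\begin{prop}\label{prop.uni}
Let $U,\tilde U\in(X\cap L^\infty(Q))^4$ solve \eqref{model}, \eqref{bc}, and let $U$ be nonnegative. Then
\[
\sup_{0\le t\le\T}\|U(t)-\tilde U(t)\|\le C\|U(0)-\tilde U(0)\|,
\]
where $C$ depends also on the $L^\infty(Q)$ norms of $U$ and $\tilde U$.
\end{prop}

\begin{proof}
Write
\[
F=F^0+E\,(q_r^+)^\beta\,\mathbf e,\qquad E=C_{ev}T(q_{vs}-q_v)^+,\qquad\mathbf e=(e_1,\dots,e_4)=(-L/c_p,1,0,-1).
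\]
By \eqref{qvs}, $F^0$ and $E$ are locally Lipschitz in $U$, uniformly in $p$. Put $Z=(z_1,\dots,z_4)=U-\tilde U$ and
\[
D=E(p,U)\big((q_r^+)^\beta-(\tilde q_r^+)^\beta\big).
\]
Then $Dz_4\ge0$ and $|F(p,U)-F(p,\tilde U)-D\mathbf e|\le C|Z|$. With \eqref{B} we obtain, for a.e.\ $t$ and all $\phi\in H^1(\M)$,
\begin{equation}\label{diff}
(\pa_tz_j,\phi)+\fa_j(z_j,\phi)=(e_jD+\varrho_j,\phi),\qquad|\varrho_j|\le C\Lambda(|Z|+|\nabla Z|).
\end{equation}
Let $W=Z+z_4\mathbf e$, so that $w_4=0$. For $j\le3$, add $e_j$ times the fourth equation to the $j$-th and take $\phi=w_j$; the terms with $D$ cancel. In the fourth equation take $\phi=z_4$ and use $Dz_4\ge0$. This gives
\begin{align*}
\frac12\frac d{dt}\|w_j\|^2+\fa_j(w_j,w_j)&=e_j(\fa_j-\fa_4)(z_4,w_j)+(\varrho_j+e_j\varrho_4,w_j),\\
\frac12\frac d{dt}\|z_4\|^2+\fa_4(z_4,z_4)&\le(\varrho_4,z_4).
\end{align*}
The terms containing $\varrho$ are bounded by $C\|Z\|_{H^1}\|\Lambda Z\|$, and so are $\|W\|^2$ and $\|z_4\|^2$. By \eqref{form} and Young's inequality, there are $c_1,C_1>0$ such that
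\begin{align*}
\frac d{dt}\|W\|^2+c_1\|W\|_{H^1}^2&\le C\|Z\|_{H^1}\|\Lambda Z\|+C_1\|z_4\|_{H^1}^2,\\
\frac d{dt}\|z_4\|^2+c_1\|z_4\|_{H^1}^2&\le C\|Z\|_{H^1}\|\Lambda Z\|.
\end{align*}
Since $Z=W-z_4\mathbf e$, the quantity $J=\|W\|^2+(1+C_1/c_1)\|z_4\|^2$ is comparable to $\|Z\|^2$, and
\[
J'+c\|Z\|_{H^1}^2\le C\|Z\|_{H^1}\|\Lambda Z\|.
\]
Young's inequality and \eqref{key} give $J'\le h(t)J$, and Gronwall's inequality finishes the proof.
\end{proof}

For existence we use Schaefer's theorem \cite[\S9.2.2]{Ev}: a continuous compact map $\Phi$ of a Banach space into itself has a fixed point if the solutions of $f=\tau\Phi(f)$, $\tau\in[0,1]$, form a bounded set.

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
For $f\in L^2(Q)^4$ let $U=\mathcal Sf\in X^4$ solve the four uncoupled linear equations $\pa_tu_j-\dv(A_j\nabla u_j)=f_j$ with the conditions \eqref{sysbc}. By Proposition \ref{prop.lin} below, $\mathcal S$ is well defined and affine, and
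\begin{equation}\label{S}
\|\mathcal Sf\|_X\le C(1+\|f\|_Q).
\end{equation}
In particular $\mathcal S$ is continuous and weakly continuous. Define
\[
\Phi(f)=\big(B_ju_j+F_j(p,U^+)\big)_{j=1}^4,\qquad U=\mathcal Sf.
\]
The function $F(p,U^+)$ is continuous in $U$, and $|F(p,U^+)|\le C(1+|U|^2)$. So $U\mapsto F(p,U^+)$ is continuous from $L^4(Q)^4$ to $L^2(Q)^4$. Together with \eqref{key2} and $X\subset L^6(Q)$, this shows that $\Phi$ maps $L^2(Q)^4$ into itself.

(i) \emph{$\Phi$ is continuous and compact.} Let $f^n\rightharpoonup f$ weakly in $L^2(Q)^4$. Then $U^n=\mathcal Sf^n\rightharpoonup U=\mathcal Sf$ in $X^4$. Hence $U^n\to U$ strongly in $L^2(Q)^4$, and also in $L^4(Q)^4$, since the sequence is bounded in $L^6(Q)^4$. By \eqref{key2}, $B_j(u_j^n-u_j)\to0$ in $L^2(Q)$. Thus $\Phi(f^n)\to\Phi(f)$ strongly, which gives both properties because $L^2(Q)^4$ is reflexive.

(ii) \emph{The a priori bound.} If $f=\tau\Phi(f)$, then $U=\mathcal Sf$ solves \eqref{systau}, \eqref{sysbc}, so $0\le u_j\le C$ by Proposition \ref{prop.bound}. By \eqref{key2} and \eqref{S},
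\[
\|f\|_Q\le\e\|U\|_X+C_\e\le C\e(1+\|f\|_Q)+C_\e.
\]
Taking $\e$ small gives $\|f\|_Q\le C$.

Schaefer's theorem now provides a solution $U\in X^4$ of \eqref{systau}, \eqref{sysbc} with $\tau=1$. By Proposition \ref{prop.bound} it is bounded and nonnegative, so it solves \eqref{sys}. Since $X\subset C([0,\T];H^1(\M))$, it has the stated regularity. By Proposition \ref{prop.uni}, every solution with that regularity and the same data equals $U$.
\end{proof}

\section{Elliptic and parabolic problems on the cylinder}\label{sec.lin}

We fix $j$ and drop it from the notation, so $A=\operatorname{diag}(\mu,\mu,a(p))$. We extend the outer normal of $\pa\M'$ to a smooth field $\bn_h$ on $\overline{\M'}$. Two textbook facts are used.

\smallskip
\noindent(a) \emph{Sturm--Liouville expansion.} There are an orthonormal basis $(\eta_k)$ of $L^2(I)$, with $\eta_k\in H^1(I)$, and numbers $\lambda_k\ge0$ such that for every $\zeta\in H^1(I)$
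\[
\int_Ia\zeta'\eta_k'=\lambda_k\zeta_k,\qquad\int_Ia|\zeta'|^2=\sum_k\lambda_k\zeta_k^2,\qquad\text{where }\zeta_k=\int_I\zeta\eta_k.
\]
In particular $(a\eta_k')'=-\lambda_k\eta_k$.

\smallskip
\noindent(b) \emph{The planar Neumann problem} \cite[Ch.~2]{Gr}. Let $\varphi\in L^2(\M')$ and $\psi\in H^1(\M')$. If $z\in H^1(\M')$ is a weak solution of $-\Delta_hz=\varphi$ in $\M'$ with $\bn_h\cdot\nabla_hz=\psi$ on $\pa\M'$, then $z\in H^2(\M')$ and
\[
\|z\|_{H^2(\M')}\le C\big(\|\varphi\|_{L^2(\M')}+\|\psi\|_{H^1(\M')}+\|z\|_{H^1(\M')}\big).
\]

\subsection{Linear elliptic problem}
We write the boundary datum as the normal trace of a vector field. This allows unrelated data on the different faces.

\begin{lemma}\label{lem.ell}
Let $u\in H^1(\M)$, $f\in L^2(\M)$ and $G=(G_h,G_p)\in H^1(\M)^3$ satisfy
\begin{equation}\label{ell}
\int_\M A\nabla u\cdot\nabla\phi=(f,\phi)+\int_{\pa\M}(G\cdot\bn)\,\phi\qquad\text{for all }\phi\in H^1(\M).
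\end{equation}
Then $u\in H^2(\M)$ and $\|u\|_{H^2}\le CM$, where $M=\|f\|+\|G\|_{H^1}+\|u\|_{H^1}$.
\end{lemma}

\begin{proof}
(i) \emph{The derivatives $\nabla\pa_pu$.} Put
\[
\Psi=\int_{p_1}^p\frac{G_p}a\,dp',\qquad w=u-\Psi,\qquad Y=G_h-\mu\nabla_h\Psi,\qquad\tilde f=f+\dv G.
\]
Note that $\pa_pY=\pa_pG_h-(\mu/a)\nabla_hG_p$. Hence $\|w\|_{H^1}+\|Y\|+\|\pa_pY\|+\|\tilde f\|\le CM$. The divergence theorem turns \eqref{ell} into
\[
\mu(\nabla_hw,\nabla_h\phi)+(a\pa_pw,\pa_p\phi)=(\tilde f,\phi)+(Y,\nabla_h\phi).
\]
Expand in $p$ as in (a), so that the coefficients $w_k,Y_k,\tilde f_k$ are functions on $\M'$, and take $\phi=w_k\eta_k$. With the product and norm of $L^2(\M')$,
\[
\mu\|\nabla_hw_k\|_{\M'}^2+\lambda_k\|w_k\|_{\M'}^2=(\tilde f_k,w_k)_{\M'}+(Y_k,\nabla_hw_k)_{\M'}.
\]
Multiply by $2\lambda_k$, apply Young's inequality, and sum over $k$. By (a),
\[
\sum_k\Big(\mu\lambda_k\|\nabla_hw_k\|_{\M'}^2+\lambda_k^2\|w_k\|_{\M'}^2\Big)\le\|\tilde f\|^2+\frac1\mu\|\sqrt a\,\pa_pY\|^2\le CM^2.
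\]
The partial sums $w^N=\sum_{k\le N}w_k\eta_k$ converge to $w$ in $H^1(\M)$, and the terms with $k\le N$ on the left add up to
\[
\mu\|\sqrt a\,\nabla_h\pa_pw^N\|^2+\|\pa_p(a\pa_pw^N)\|^2.
\]
Letting $N\to\infty$, we find $a\pa_pw\in H^1(\M)$ with norm at most $CM$. Since $a\pa_pu=a\pa_pw+G_p$ and $1/a$ is Lipschitz, $\|\pa_pu\|_{H^1}\le CM$.

(ii) \emph{The derivatives $\nabla_h^2u$.} In \eqref{ell} take $\phi=\xi(x,y)\zeta(p)$, with $\zeta\in C_c^\infty(I)$ and $\xi$ in a countable dense subset of $H^1(\M')$. By (i) we may integrate by parts in $p$. It follows that, for a.e.\ $p$, the slice $u(\cdot,p)$ is a weak solution of
\[
-\mu\Delta_hu=f+\pa_p(a\pa_pu)\ \text{ in }\M',\qquad\mu\,\bn_h\cdot\nabla_hu=G_h\cdot\bn_h\ \text{ on }\pa\M'.
\]
Apply (b), square, and integrate over $I$ to get $\|\nabla_h^2u\|\le CM$.
\end{proof}

\subsection{Linear parabolic equations}
Recall that $\gamma\ge0$ and $b$ may depend on time. They are Lipschitz on $\Gamma_0\times[0,\T]$ and on $\Gamma_\ell\times[0,\T]$, and they vanish on $\Gamma_1$.

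\begin{prop}\label{prop.lin}
For $f\in L^2(Q)$ and $u_0\in H^1(\M)$ there is a unique $u\in X$ with
\[
\pa_tu-\dv(A\nabla u)=f\ \text{ in }Q,\qquad A\nabla u\cdot\bn=\gamma(b-u)\ \text{ on }\pa\M\times(0,\T),\qquad u(0)=u_0.
\]
It satisfies $\|u\|_X\le C(1+\|u_0\|_{H^1}+\|f\|_Q)$.
\end{prop}

\begin{proof}
The difference $z$ of two solutions satisfies $\frac12\frac d{dt}\|z\|^2=-\fa(z,z)\le0$, which gives uniqueness. For existence, consider the weak formulation
\begin{equation}\label{weak}
(\pa_tu,\phi)+\int_\M A\nabla u\cdot\nabla\phi+\int_{\pa\M}\gamma(u-b)\phi=(f,\phi).
\end{equation}
Choose increasing finite dimensional spaces $H_N$ whose union is dense in $H^1(\M)$. Let $u_N\in H^1(0,\T;H_N)$ solve the linear ordinary differential system given by \eqref{weak} for all $\phi\in H_N$, with $u_N(0)$ the $H^1$-projection of $u_0$. Put
\[
\mathcal E=\|u_N\|^2+\int_\M A\nabla u_N\cdot\nabla u_N+\int_{\pa\M}\gamma(u_N-b)^2\ \ge\ c\|u_N\|_{H^1}^2.
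\]
Taking $\phi=\pa_tu_N$ and using the trace inequality, we get
\begin{align*}
\mathcal E'+2\|\pa_tu_N\|^2&=2(f+u_N,\pa_tu_N)+\int_{\pa\M}\big[(u_N-b)^2\pa_t\gamma-2\gamma(u_N-b)\pa_tb\big]\\
&\le\|\pa_tu_N\|^2+2\|f\|^2+C(1+\mathcal E).
\end{align*}
Gronwall's inequality bounds $u_N$ in $L^\infty(0,\T;H^1)\cap H^1(0,\T;L^2)$ by $C(1+\|u_0\|_{H^1}+\|f\|_Q)$. A weak limit $u$ of a subsequence obeys the same bound, has $u(0)=u_0$, and satisfies \eqref{weak} for a.e.\ $t$ and all $\phi\in H^1(\M)$.

Extend the values of $\gamma,b$ on $\Gamma_\ell$ and on $\Gamma_0$ to Lipschitz functions $\gamma^\ell,b^\ell$ and $\gamma^0,b^0$ on $\overline Q$, and set
\[
G=\Big(\gamma^\ell(b^\ell-u)\,\bn_h,\ \frac{p-p_1}{p_0-p_1}\,\gamma^0(b^0-u)\Big).
\]
Then $G\cdot\bn=\gamma(b-u)$ on all three faces, and $\|G\|_{H^1}\le C(1+\|u\|_{H^1})$. Lemma \ref{lem.ell}, with $f-\pa_tu$ in place of $f$, gives for a.e.\ $t$
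\[
\|u\|_{H^2}\le C\big(1+\|f\|+\|\pa_tu\|+\|u\|_{H^1}\big).
\]
Hence $u\in X$, with the stated bound. Green's formula now turns \eqref{weak} into the equation and the boundary condition.
\end{proof}

\end{document}
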